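\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{asu}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global existence and singularity formation for supersonic expanding waves of the radially symmetric Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Chen, El-Katri, Hu and Shen on supersonic expanding waves of the radially symmetric isentropic Euler equations with $1<\gamma<3$: rarefactive data produce global classical solutions, and strong compression produces gradient blowup. The rarefaction and compression characters are multiples of the time derivatives of the Riemann variables, and this yields their Riccati equations in a few lines. Blowup then follows from one maximum argument with a cutoff function. That argument needs neither density-weighted variables nor a lower bound on the density, and it gives an explicit threshold.
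\end{abstract}

2020\textit{\ Mathematics Subject Classification:} 76N15, 35L65, 35L67.

\section{Introduction}

This paper concerns classical solutions of the isentropic Euler equations with cylindrical ($m=1$) or spherical ($m=2$) symmetry,
\begin{equation}\label{euler}
\begin{aligned}
(r^m\rho)_t+(r^m\rho u)_r&=0,\\
(r^m\rho u)_t+(r^m\rho u^2)_r+r^mp_r&=0,\qquad p=K\rho^\gamma .
\end{aligned}
\end{equation}
The unknowns are the density $\rho$ and the radial velocity $u$. Throughout, $K>0$ and $1<\gamma<3$.

In one space dimension, Lax \cite{Lax} proved gradient blowup by weighting the derivatives of the Riemann invariants so that they solve decoupled Riccati equations. For $\gamma<3$ the leading coefficient of these equations vanishes at vacuum. The method therefore needs a lower bound on the density when the data are large, and such bounds were obtained in \cite{CPZ,G9}; see also \cite{CCZ}. Cai, Chen and Wang \cite{CCW} carried this approach over to expanding solutions of \eqref{euler}. Global expanding solutions in several dimensions were constructed by Grassin \cite{Grassin} for small densities and by Sideris \cite{Sideris} for affine motions.

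Chen, El-Katri, Hu and Shen \cite{CEHS} found gradient variables, the rarefaction/compression (R/C) characters, which give both global existence and blowup for large supersonic expanding solutions of \eqref{euler}. Their approach has since been applied to relativistic flow \cite{CGH}, inward waves \cite{CEHS2} and non-isentropic flow \cite{CEH}. El-Katri \cite{E} proved decay and long-time stability estimates for the rarefactive solutions. The blowup proofs in \cite{CCW,CEHS,CEH} all pass through a density lower bound. A direct proof is given in \cite{ACEL} for $\gamma=3$, where the quadratic terms are already decoupled, and for data that are compressive in both families.

Our purpose is to prove the results of \cite{CEHS} more simply. Let $h$ be the sound speed, $w,z$ the Riemann variables and $c_1,c_2$ the characteristic speeds:
\begin{gather*}
\kappa=\frac{\gamma-1}{2}\in(0,1),\qquad h=\sqrt{K\gamma}\,\rho^{\kappa},\qquad w=u+\frac h\kappa,\qquad z=u-\frac h\kappa,\\
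c_1=u-h,\qquad c_2=u+h,\qquad \partial_i=\partial_t+c_i\partial_r .
\end{gather*}
The R/C characters of \cite{CEHS} are
\begin{equation}\label{RC}
\alpha=w_r+g_2,\qquad \beta=z_r-g_1,\qquad\text{where}\quad g_i=\frac{muh}{rc_i}.
\end{equation}
Nonnegative values are called rarefactive, and negative values compressive. We mark initial values with the subscript $0$ and boundary values with the subscript $b$. Fix $b>0$ and $C_0>0$.

\begin{asu}\label{A1}
The initial data $(\rho_0,u_0)$ are $C^1$ on $[b,\infty)$ and satisfy $0\le z_0<w_0\le 2C_0$ there.
\end{asu}

This follows from the hypothesis $0<h_0/\kappa\le u_0\le C_0$ of \cite{CEHS}. When data are also given on a 1-characteristic $r=B_b(t)$, we require the same bounds there, together with the relations that every $C^1$ solution satisfies on such a curve.

\begin{asu}\label{A2}
The functions $B_b,\rho_b,u_b$ are $C^1$ on $[0,\infty)$, and
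\[
0\le z_b<w_b\le 2C_0,\qquad B_b(0)=b,\qquad B_b'=u_b-h_b,\qquad z_b'=\frac{mu_bh_b}{B_b}.
\]
Moreover $(\rho_b,u_b,\alpha_b)(0)=(\rho_0,u_0,\alpha_0)(b)$, where $\alpha_b=-(w_b'+c_1g_2)/(2h_b)$ is the boundary value of $\alpha$ given by \eqref{tang} below.
\end{asu}

Under these assumptions we prove the two main results of \cite{CEHS}.
\begin{itemize}
\item[1.] Rarefactive data give global $C^1$ solutions. This holds in an exterior domain (Theorem \ref{T1}), and on the whole half line with either a vacuum at the origin (Theorem \ref{T2}) or an affine core (Theorem \ref{T3}).
\item[2.] Sufficiently strong compression at one point gives gradient blowup within any prescribed time (Theorem \ref{T4}).
\end{itemize}
These are Theorems 5.1--5.4 and 6.3 of \cite{CEHS}. Remarks \ref{R1}, \ref{R2} and \ref{R3} compare the statements.

There are two simplifications. The first is the identity $(\alpha,\beta)=-(w_t/c_2,\,z_t/c_1)$. It turns the relation $w_{rt}=w_{tr}$ into the balance law $\alpha_t+(c_2\alpha)_r=(g_2)_t$, from which the Riccati equations and the signs of their coefficients can be read off. In one dimension and Lagrangian coordinates, the description of R/C characters by time derivatives is known \cite[Definition 2.2]{CCZ}.

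The second and larger simplification is that we do not decouple the Riccati equations. The blowup proof in \cite{CEHS} uses three pairs of weighted variables, a further invariant domain and a second density lower bound. We replace all of these by looking at the maximum of $\phi\max(-\alpha,\beta)$, where $\phi$ is a cutoff. Since $\gamma>1$, the self-interaction term dominates the mixed term at that point. A large negative $\alpha$ then grows in size forward in time, and a large positive $\beta$ grows backward in time. Neither can happen at a maximum. The cutoff device is borrowed from Bernstein's method for interior gradient estimates (see \cite[Chapter 15]{GT}), and the resulting bound is analogous to those of Keller \cite{Keller} and Osserman \cite{Osserman}.

For global existence we keep the plan of \cite{CEHS}. The invariant region for $(w,z)$ goes back to \cite{GQC,CCW}. The invariant square for $(\alpha,\beta)$ is due to \cite{CEHS} and builds on \cite{G9}. The use of an affine core comes from \cite{Sideris,CCW,CEHS}. All of these steps are proved here. The only result on hyperbolic systems that we quote is the classical local existence theorem.

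Sections \ref{S2} and \ref{S3} derive the equations for the R/C characters, and Section \ref{S4} gives the invariant domains. Global existence is proved in Section \ref{S5} and singularity formation in Section \ref{S6}.

\section{The R/C characters as time derivatives}\label{S2}

In the region $r>0$, a \emph{smooth solution} will mean a $C^1$ solution with $0<h<u$. Lemma \ref{cont} will show that these inequalities persist as long as the gradient stays bounded. For smooth solutions, \eqref{euler} is equivalent to
\begin{equation}\label{wz}
\partial_2w=-\frac{muh}{r}=-c_2g_2,\qquad \partial_1z=\frac{muh}{r}=c_1g_1 .
\end{equation}
In view of \eqref{RC}, these equations say exactly that
\begin{equation}\label{time}
w_t=-c_2\alpha,\qquad z_t=-c_1\beta .
\end{equation}
It follows that
\begin{equation}\label{tang}
\partial_1w=-2h\alpha-c_1g_2,\qquad \partial_2z=2h\beta+c_2g_1 .
\end{equation}
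Thus the values of a solution on a 1-characteristic determine $\alpha$ there, and its values on a 2-characteristic determine $\beta$. The equation for $z$ also gives
\[
u\,\partial_1\ln(r^m\rho u)=\frac{c_2}{2h}(\partial_1w+c_1g_2)=-c_2\alpha ,
\]
so $\alpha_b$ agrees with the definition of $\alpha$ through the mass flux in \cite{CEHS}.

The substitution $h\mapsto-h$ exchanges the two equations \eqref{wz}. It exchanges $(w,c_2,g_2,\alpha)$ with $(z,c_1,-g_1,\beta)$, so each identity needs to be checked for one family only.

\section{Riccati equations}\label{S3}

\begin{lemma}\label{ric}
For a smooth solution, $\alpha$ is $C^1$ along 2-characteristics, $\beta$ is $C^1$ along 1-characteristics, and
\begin{equation}\label{riccati}
\partial_2\alpha=F_2(\alpha,\beta),\qquad \partial_1\beta=F_1(\beta,\alpha),
\end{equation}
where
\begin{gather*}
F_i(x,y)=A_i(y-x)-\Big(\frac{1+\kappa}{2}x+\frac{1-\kappa}{2}y+D_i\Big)x,\\
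A_1=\frac{mc_2(\kappa u^2-h^2)}{2rc_1^2},\qquad
A_2=\frac{mc_1(\kappa u^2-h^2)}{2rc_2^2},\qquad
D_i=\frac{2(1-\kappa)uh}{c_1c_2}\,g_i .
\end{gather*}
\end{lemma}

\begin{proof}
For a $C^2$ solution, \eqref{RC} and \eqref{time} give $(\alpha-g_2)_t=w_{rt}=-(c_2\alpha)_r$, that is,
\begin{equation}\label{balance}
\partial_2\alpha=(g_2)_t-(c_2)_r\,\alpha .
\end{equation}
A standard argument gives the same for a $C^1$ solution. Let $X(t,\xi)$ be the flow of $c_2$, so that $\partial_tX_\xi=(c_2)_rX_\xi$ and $X_\xi>0$. Integrating the first equation of \eqref{wz} along $X$ and differentiating in $\xi$, we see that $w_rX_\xi$ is $C^1$ in $t$ with derivative $-(c_2g_2)_rX_\xi$. Hence
\begin{equation}\label{wr}
\partial_2w_r=-(c_2)_rw_r-(c_2g_2)_r ,
\end{equation}
and adding $\partial_2g_2$ gives \eqref{balance}. In integrated form, this identity extends to boundary characteristics by continuity.

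It remains to evaluate the right side of \eqref{balance}. Since $c_2=\frac{1+\kappa}{2}w+\frac{1-\kappa}{2}z$,
\[
(c_2)_r=\frac{1+\kappa}{2}\alpha+\frac{1-\kappa}{2}\beta+\frac{h-\kappa u}{c_1}\,g_2 .
\]
By \eqref{time}, $u_t=-u\alpha-\frac{c_1}{2}(\beta-\alpha)$ and $h_t=-\kappa h\alpha+\frac{\kappa c_1}{2}(\beta-\alpha)$. Therefore
\[
(g_2)_t=\frac{m}{rc_2^2}\,(h^2u_t+u^2h_t)=A_2(\beta-\alpha)-\frac{h+\kappa u}{c_2}\,g_2\,\alpha .
\]
Since $(h-\kappa u)c_2+(h+\kappa u)c_1=2(1-\kappa)uh$, we obtain the equation for $\alpha$. The equation for $\beta$ follows by symmetry.
\end{proof}

One consequence is a criterion for joining two solutions.

\begin{lemma}\label{glue}
Suppose that two smooth solutions are defined on the two sides of a 2-characteristic, up to this curve, and agree on it. If their values of $\alpha$ agree at one point of the curve, then together they form a $C^1$ solution. The same holds for a 1-characteristic, with $\beta$ in place of $\alpha$.
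\end{lemma}

\begin{proof}
By \eqref{tang}, the two values of $\beta$ agree on the curve. The two values of $\alpha$ then solve the same ordinary differential equation \eqref{riccati}, so they agree too. By \eqref{RC} and \eqref{time}, all first derivatives agree. The other case is symmetric.
\end{proof}

\section{Invariant domains}\label{S4}

As in \cite{CEHS}, we first work away from the origin.

\begin{definition}
\emph{Problem 1} is to solve \eqref{euler}, under Assumption \ref{A1}, in the closed region $\Omega\subset\{t\ge0\}$ to the right of the 2-characteristic issuing from $(b,0)$. \emph{Problem 2} is to solve \eqref{euler}, under Assumptions \ref{A1} and \ref{A2}, in $\Omega=\{r\ge B_b(t),\ t\ge0\}$. The \emph{prescribed characters} are $\alpha_0$, $\beta_0$ and, in Problem 2, also $\alpha_b$.
\end{definition}

All estimates are made on the compact sets
\[
\Omega_{R,T}=\Omega\cap\{r\le R,\ t\le T\},\qquad R>b+2C_0T .
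\]
For a smooth solution we have $0<c_1<u<c_2$, and characteristics of the same family do not cross. So characteristics and particle paths, followed backward in time, move to the left and stay in $\Omega_{R,T}$ until they reach the data. A 1-characteristic always ends on $t=0$. The other curves end on $t=0$ or, in Problem 2, on $r=B_b(t)$. In particular, wherever $\alpha$ or $\beta$ is not prescribed, its characteristic can be followed backward.

\begin{lemma}\label{bounds}
A smooth solution of Problem 1 or 2 on $\Omega_{R,T}$ satisfies
\begin{equation}\label{sup}
0<h/\kappa\le u\le c_2\le w\le 2C_0
\end{equation}
and
\begin{equation}\label{L}
0\le g_i,\,A_i,\,D_i\le L:=\frac{mC_0}{b(1-\kappa)^2}.
\end{equation}
If $u_r\le M_b$ for a constant $M_b\ge0$, then
\begin{equation}\label{dens}
\rho(r,t)\ge\bar\rho(r,t)\Big(\frac{b}{b+2C_0t}\Big)^me^{-M_bt},
\end{equation}
where $\bar\rho(r,t)>0$ is the minimum of the density over the data lying in $[b,r]\times[0,t]$.
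\end{lemma}

\begin{proof}
By \eqref{wz}, $z$ increases along 1-characteristics and $w$ decreases along 2-characteristics. So $z\ge0$ and $w\le2C_0$, which gives \eqref{sup}. Consequently $h^2\le\kappa u^2$, $(1-\kappa)u\le c_1$ and $2h\le c_2\le2C_0$, and these give \eqref{L}.

Along a particle path, $\frac{d}{dt}\ln(r^m\rho)=-u_r$. The path through $(r,t)$ starts on the data at a radius $r_0\ge b$ with $r_0\le r\le r_0+2C_0t$. Integration gives \eqref{dens}.
\end{proof}

\begin{lemma}\label{square}
Consider a smooth solution of Problem 1 or 2 on $\Omega_{R,T}$. If the prescribed characters in $\Omega_{R,T}$ lie in $[0,M]$, then $0\le\alpha,\beta\le M$ on $\Omega_{R,T}$.
\end{lemma}

\begin{proof}
Write \eqref{riccati} as
\[
\partial_2\alpha=A_2(\beta-\alpha)-E_2\alpha,\qquad \partial_1\beta=A_1(\alpha-\beta)-E_1\beta ,
\]
where $E_i$ is the large bracket in $F_i$. The $E_i$ are continuous, so we may fix $\lambda>\max|E_i|$.

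Suppose that $e^{-\lambda t}\min(\alpha,\beta)$ has a negative minimum, attained at a point $P$, say by $\alpha$. Then $\alpha$ is not prescribed at $P$, so $\partial_2(e^{-\lambda t}\alpha)\le0$ there. But $\alpha<0$ and $\beta\ge\alpha$ at $P$, so
\[
e^{\lambda t}\partial_2(e^{-\lambda t}\alpha)=A_2(\beta-\alpha)-(\lambda+E_2)\alpha>0 .
\]
This contradiction shows that $\alpha,\beta\ge0$.

Suppose next that $\max(\alpha,\beta)$ has a maximum larger than $M$, attained at $P$, say by $\alpha$. Again $\alpha$ is not prescribed at $P$, so $\partial_2\alpha\ge0$ there. But $\alpha>0$ and $0\le\beta\le\alpha$ give $E_2>0$ and $\partial_2\alpha<0$, a contradiction.
\end{proof}

\section{Global existence for rarefactive data}\label{S5}

The diagonal system \eqref{wz} is strictly hyperbolic, with smooth coefficients, on $\mathcal U=\{(r,u,h): r>0,\ 0<h<u\}$. We use the classical local theory \cite{LiYu} in the following form.

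\begin{quote}
Let $C^1$ data with values in a compact set $\mathcal K\subset\mathcal U$ be given either on a compact interval of the line $t=t_0$ (Cauchy problem), or on a 1-characteristic and a 2-characteristic issuing forward from a point of that line (Goursat problem). In the second case, assume that the data agree at that point and satisfy the corresponding equation of \eqref{wz} along each curve. Then there is a unique $C^1$ solution for $t_0\le t\le t_0+\delta$, in the domain of determinacy of the interval or between the two curves, respectively. The number $\delta>0$, a bound for the $C^1$ norm of the solution, and a compact subset of $\mathcal U$ containing its values depend only on $\mathcal K$ and on a bound for the $C^1$ norm of the data.
\end{quote}

\subsection{Problems 1 and 2}

\begin{lemma}\label{cont}
Let $R>b+2C_0T$. For each of Problems 1 and 2, either there is a unique smooth solution on $\Omega_{R,T}$, or there is $T^*\in(0,T]$ such that a unique smooth solution exists on $\Omega_{R,T}\cap\{t<T^*\}$ and $|u_r|+|\rho_r|$ is unbounded there.
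\end{lemma}

In the second case we say that \emph{a singularity forms} by time $T^*$.

\begin{proof}
Suppose that the solution is known up to a time $t_0\ge0$, and solve the Cauchy problem from that time. Since $c_1>0$, this extends the solution between the line $r=R$ and the 2-characteristic $\Gamma$ issuing from the left endpoint. In Problem 2, fill the gap between $r=B_b(t)$ and $\Gamma$ by solving the Goursat problem. By \eqref{tang} and Assumption \ref{A2}, both pieces have $\alpha=\alpha_b(t_0)$ at the vertex. They therefore form a $C^1$ solution, by Lemma \ref{glue}.

If $|u_r|+|\rho_r|$ is bounded for $t<T^*$, then \eqref{sup} and \eqref{dens} confine the solution to a compact subset of $\mathcal U$, and its $C^1$ norm is bounded. The length of the above step is then independent of $t_0<T^*$, so the solution extends past $T^*$.
\end{proof}

\begin{theorem}\label{T1}
Consider Problem 1 or 2, and suppose that the prescribed characters lie in $[0,M]$. Then there is a unique smooth solution on all of $\Omega$. It satisfies \eqref{sup}, the density bound \eqref{dens} with $M_b=M+L$, and
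\[
0\le\alpha,\beta\le M .
\]
If the prescribed characters are less than $M$, then so are $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
By Lemmas \ref{bounds} and \ref{square}, $w_r=\alpha-g_2$ and $z_r=\beta+g_1$ lie in $[-L,M+L]$ as long as the solution exists. Hence $|u_r|\le M+L$, and $h_r$ is bounded. So is $\rho_r$, because $\rho$ is a multiple of $h^{1/\kappa}$ and $1/\kappa>1$. By Lemma \ref{cont}, the solution exists on every $\Omega_{R,T}$, and by uniqueness on $\Omega$. The estimates are those of Lemmas \ref{bounds} and \ref{square}. For the last assertion, apply Lemma \ref{square} with the maximum of the prescribed characters in $\Omega_{R,T}$ in place of $M$.
\end{proof}

\begin{remark}\label{R1}
Theorem \ref{T1} gives Theorems 5.1 and 5.2 of \cite{CEHS}. There the density is assumed to have a positive minimum on $[b,\infty)$, whereas we need only pointwise positivity. The difference matters: $\beta_0\ge0$ implies $z_0'\ge mh_0/r$, so bounded rarefactive data always have $\inf\rho_0=0$. This is why \eqref{dens} is stated with a local minimum.

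In the arXiv version of \cite[Theorem 5.2]{CEHS}, the boundary hypothesis is printed for $c_2\alpha_b/c_1$, and it implies ours. The first-order corner condition is also printed differently there. The condition $\alpha_b(0)=\alpha_0(b)$ used here is necessary for a $C^1$ solution, by \eqref{tang}.
\end{remark}

\subsection{The entire half line}

We begin with a vacuum at the origin.

\begin{theorem}\label{T2}
Let $(\rho_0,u_0)\in C^1([0,\infty))$ with $\rho_0(0)=u_0(0)=0$. Suppose that $0\le z_0<w_0\le2C_0$ and $0\le\alpha_0,\beta_0\le M$ for $r>0$, and that $\alpha_0,\beta_0$ have limits as $r\to0$. Then \eqref{euler} has a $C^1$ solution on $\{r\ge0,\ t\ge0\}$ with $\rho(0,t)=u(0,t)=0$. It satisfies \eqref{sup} for $r>0$. The characters extend continuously to $r=0$, and $0\le\alpha,\beta\le M$ everywhere.
\end{theorem}

\begin{proof}
Solve Problem 1 for each $b>0$. By \eqref{time} we have $w_t\le0$, and also $w_0'\le\alpha_0\le M$. Hence
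\begin{equation}\label{lin}
c_2(r,t)\le w(r,t)\le w_0(r)\le Mr .
\end{equation}
The left boundary of $\Omega$ therefore lies in $r\le be^{Mt}$, and the domains exhaust $\{r>0\}$ as $b\to0$. By uniqueness we obtain a solution for $r>0$, with the stated bounds.

It remains to prove regularity at $r=0$. Put $V=(w/r,\,z/r,\,w_r,\,z_r)$. Each $g_i$ is a function of $(u/r,h/r)$ which is continuous on the closed cone $0\le h/r\le\kappa u/r$. So $V$ is bounded, by \eqref{lin} and \eqref{RC}.

We first check that $V(r,0)$ converges as $r\to0$. If $u_0'(0)=0$, then $h_0/r\le\kappa u_0/r\to0$. If $u_0'(0)>0$, the identity
\[
\frac{\alpha_0+\beta_0}{2}=u_0'-\frac{mu_0}{r}\,\frac{h_0^2}{u_0^2-h_0^2}
\]
shows that $h_0/u_0$ converges. In both cases $(u_0/r,h_0/r)$ converges. Then so do the $g_i$, and by \eqref{RC} so do $w_0'$ and $z_0'$.

By \eqref{wz}, \eqref{wr} and symmetry, the derivative of each component of $V$ along its own characteristic is a quadratic polynomial in $V$ with constant coefficients. Let $\omega_\varepsilon(t)$ be the largest oscillation of a component of $V(\cdot,t)$ on $(0,\varepsilon]$. Backward characteristics remain in $(0,\varepsilon]$, and $V$ is bounded, so
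\[
\omega_\varepsilon(t)\le\omega_\varepsilon(0)+C\int_0^t\omega_\varepsilon(s)\,ds
\]
with $C$ independent of $\varepsilon$. Thus $\omega_\varepsilon(t)\le e^{Ct}\omega_\varepsilon(0)\to0$ as $\varepsilon\to0$. It follows that $V$, and with it $\alpha$ and $\beta$, extends continuously to $r=0$. Also $w,z,w_t,z_t=O(r)$, by \eqref{lin} and \eqref{time}. Hence $u$ and $h$ are $C^1$ up to $r=0$ and vanish there. The same is true of $\rho$, since $1/\kappa>1$.
\end{proof}

For example, $u_0=r/(1+r)$ and $h_0=\varepsilon r/(1+r)^2$ satisfy these hypotheses for small $\varepsilon>0$.

To allow a positive density at the origin, take data of the form
\begin{equation}\label{core}
u_0=v_ar,\quad h_0^2=h_c^2-\kappa r^2\quad\text{on }[0,b],\qquad h_c^2>\kappa b^2,\quad v_a\ge\frac{b}{h_0(b)} .
\end{equation}
Put $\sigma=\kappa(m+1)$, and let $a''=a^{-2\sigma-1}$ with $a(0)=1$, $a'(0)=v_a$. Then $(a')^2=v_a^2+(1-a^{-2\sigma})/\sigma$. So $a$ exists for all $t\ge0$, with $a\ge1$ and $v_a\le a'\le(v_a^2+1/\sigma)^{1/2}$. The affine motion
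\begin{equation}\label{affine}
u=a'y,\qquad h=a^{-\sigma}h_0(y),\qquad y=r/a(t)\in[0,b],
\end{equation}
solves \eqref{euler}. Indeed, along the particle paths $y=\text{const}$, the quantity $a^{m+1}\rho$ is constant and the acceleration is $a''y=-hh_r/\kappa$.

\begin{theorem}\label{T3}
Let $(\rho_0,u_0)\in C^1([0,\infty))$ satisfy \eqref{core} and Assumption \ref{A1}, and let $\alpha_0,\beta_0$ be nonnegative and bounded on $[b,\infty)$. Then \eqref{euler} has a $C^1$ solution with positive density on $\{r\ge0,\ t\ge0\}$. To the left of the 1-characteristic from $(b,0)$ it is given by \eqref{affine}. To the right it satisfies \eqref{sup}, \eqref{dens} and $0\le\alpha,\beta<M$, for some constants $M_b$ and $M$.
\end{theorem}

\begin{proof}
Let $r=B_b(t)$ be the 1-characteristic of \eqref{affine} from $(b,0)$. Along it $y$ decreases, since $\partial_1y=-h/a$. As long as $r>0$, the value of $z$ increases from $z_0(b)\ge0$, so $c_1>0$. Hence the curve exists for all time, with $r\ge b$, $0<y\le b$ and $0\le z<w$. On it,
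\[
aw_r=a'-a^{-\sigma}\frac{y}{h_0(y)}\ge v_a-\frac{b}{h_0(b)}\ge0 .
\]
Since $w_r\le a'/a$ and $0\le g_2\le mu/r=ma'/a$, we get $0\le\alpha_b\le(m+1)a'/a$, which is bounded. By \eqref{tang}, $w$ decreases along the curve, so $w_b\le2C_0$. The corner conditions hold because the data are $C^1$ at $r=b$. Thus Assumption \ref{A2} is satisfied, and Theorem \ref{T1} gives the solution for $r\ge B_b(t)$. Both this solution and \eqref{affine} have $\beta=\beta_0(b)$ at $(b,0)$, so Lemma \ref{glue} joins them.
\end{proof}

\begin{remark}\label{R2}
Theorems \ref{T2} and \ref{T3} give Theorems 5.3 and 5.4 of \cite{CEHS}. The inequalities in \eqref{core} are among the parameter conditions imposed there, with $h_c^2=K\gamma\rho_0(0)^{\gamma-1}$. Our hypothesis on $\alpha_0,\beta_0$ is implicit in \cite[Theorem 5.4]{CEHS}, being its conclusion at $t=0$.
\end{remark}

\section{Singularity formation}\label{S6}

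We now drop the sign condition and assume only that the prescribed characters are at most $M$, where $M>0$. For $T>0$, with $L$ as in \eqref{L}, set
\begin{equation}\label{N}
N=M+\frac{3L}{\kappa(1-\kappa)}+\frac{6}{\kappa T}.
\end{equation}
The next lemma says that a solution which survives for a further time $T/2$ cannot have large characters.

\begin{lemma}\label{key}
Let $P_*=(r_*,t_*)\in\Omega$ and $R=r_*+2C_0(t_*+T)$. Suppose that Problem 1 or 2 has a smooth solution on $\Omega_{R,\,t_*+T/2}$. Then
\[
\max(-\alpha,\beta)(P_*)<N .
\]
Also $\max(-\beta,\alpha)(P_*)<N$, provided in Problem 1 that $r_*\ge b+2C_0(t_*+T)$.
\end{lemma}

\begin{proof}
The function $F_i(x,y)$ is affine in $y$, with slope $A_i-\frac{1-\kappa}{2}x$. For $n\ge N$, this slope is positive at $x=-n$ and negative at $x=n$, by \eqref{L} and \eqref{N}. Since $F_i(\mp n,\pm n)=-\kappa n^2\pm(2A_i+D_i)n$, we obtain
\begin{equation}\label{F}
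F_i(x,y)\le-\kappa n^2+3Ln\qquad\text{if }\ x=-n,\ y\le n,\quad\text{or if }\ x=n,\ y\ge-n .
\end{equation}
Define the cutoff
\[
\phi=1-\frac{4}{T^2}\Big((t-t_*)^2+\frac{(r-r_*)^2}{(2C_0)^2}\Big).
\]
Where $\phi>0$ we have $t<t_*+T/2$ and $|r-r_*|<C_0T$, so $r<R$. There we also have $|\partial_i\phi|\le4\sqrt2/T<6/T$, because $0<c_i\le2C_0$.

Suppose that $\max(-\alpha,\beta)(P_*)\ge N$. Let $P$ maximize $\phi\max(-\alpha,\beta)$ over the compact set $\Omega_{R,\,t_*+T/2}\cap\{\phi\ge0\}$, and put $n=\max(-\alpha,\beta)(P)$. Then $\phi(P)>0$ and $n\ge\phi(P)n\ge N$. Take $(f,i)=(\alpha,2)$ if $\alpha(P)=-n$, and $(f,i)=(\beta,1)$ otherwise. In both cases \eqref{riccati} and \eqref{F} give, at $P$,
\[
\partial_i(\phi f)\le\phi\,(-\kappa n^2+3Ln)+\frac{6n}{T}\le n\Big(-\kappa N+3L+\frac6T\Big)<0 .
\]
In the first case, follow the 2-characteristic forward from $P$. It does not leave $\Omega$, and $-\phi\alpha$ increases along it. In the second case $\beta(P)=n>M$, so $\beta$ is not prescribed at $P$. We may then follow the 1-characteristic backward from $P$, and $\phi\beta$ increases as we do so. Both cases contradict the choice of $P$.

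For the second assertion, exchange the two families. We only have to check that the forward 1-characteristic from $P$ stays in $\Omega$ for a short time. In Problem 2 this holds because the left boundary is itself a 1-characteristic. In Problem 1 the left boundary lies in $r\le b+2C_0t$, so the condition on $r_*$ keeps it out of the set $\{\phi>0\}$.
\end{proof}

\begin{theorem}\label{T4}
Consider Problem 1 or 2 with prescribed characters at most $M$. Let $T>0$, and let $N$ be given by \eqref{N}.
\begin{itemize}
\item[(i)] If $\alpha_0(r_*)\le-N$ or $\beta_0(r_*)\le-N$ for some $r_*\ge b$, then a singularity forms before time $T$. For $\beta_0$ in Problem 1 we require $r_*\ge b+2C_0T$.
\item[(ii)] In Problem 2, if $\alpha_b(t_*)\le-N$ for some $t_*\ge0$, then a singularity forms before time $t_*+T$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $P_*=(r_*,0)$ in (i) and $P_*=(B_b(t_*),t_*)$ in (ii). By Lemma \ref{key}, there is no smooth solution on $\Omega_{R,\,t_*+T/2}$. So the second alternative of Lemma \ref{cont} holds, with $T^*\le t_*+T/2$.
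\end{proof}

\begin{remark}\label{R3}
Theorem \ref{T4} gives Theorem 6.3 of \cite{CEHS}. The threshold constructed there depends on a positive lower bound for the density of the data, and \eqref{N} does not. We have made explicit two points that are tacit in \cite{CEHS}.

First, time in (ii) is counted from $t_*$, since boundary data cannot affect the solution at earlier times.

Second, the proof in \cite{CEHS} follows the compressive characteristic until blowup, and so presupposes that this curve stays in $\Omega$. That is automatic except for 1-characteristics in Problem 1, where our condition on $r_*$ ensures it. Every $r_*>b$ meets the condition once $T$ is decreased.

One can also assume only that the 1-characteristic from $(r_*,0)$ stays in $\Omega$ for $t<T$, and still get a threshold independent of $r_*$. Suppose that no singularity forms before $T$. By Lemma \ref{key}, $\beta<N$ on the left boundary for $t<T/2$. By \eqref{wz} and \eqref{tang},
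\[
\partial_2\ln h=-\kappa\Big(\beta+\frac{mu^2}{rc_1}\Big),
\]
which is therefore bounded below there. This gives a positive lower bound for the mass $\int_0^{T/2}r^m\rho h\,dt$ overtaken by the boundary. All of that mass starts in $[b,r_*]$, so $r_*\ge b+\ell$, where $\ell>0$ depends only on $\rho_0(b)$, $K$ and the parameters in \eqref{N}. Now apply (i) with $\min\{T,\ell/(2C_0)\}$ in place of $T$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACEL} E. Abreu, G. Chen, F. El-Katri and E. Lima, Complex dynamics of wave-character transitions in radially symmetric isentropic Euler flows: theory and numerics, arXiv:2603.09929, 2026.

\bibitem{CCW} H. Cai, G. Chen and T.-Y. Wang, Singularity formation for radially symmetric expanding wave of compressible Euler equations, \emph{SIAM J. Math. Anal.}, {\bf 55} (2023), 2917--2947.

\bibitem{G9} G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, \emph{Indiana Univ. Math. J.}, {\bf 66} (2017), 725--740.

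\bibitem{CCZ} G. Chen, G.-Q. Chen and S. Zhu, Formation of singularities and existence of global continuous solutions for the compressible Euler equations, \emph{SIAM J. Math. Anal.}, {\bf 53} (2021), 6280--6325.

\bibitem{CEH} G. Chen, F. A. El-Katri and Y. Hu, Existence and singularity formation for the supersonic expanding wave of radially symmetric non-isentropic compressible Euler equations, arXiv:2603.09199, 2026.

\bibitem{CEHS} G. Chen, F. A. El-Katri, Y. Hu and Y. Shen, Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry, arXiv:2404.07830, 2024.

\bibitem{CEHS2} G. Chen, F. A. El-Katri, Y. Hu and Y. Shen, Singularity formation for the supersonic inward wave of compressible Euler equations with radial symmetry, arXiv:2511.15180, 2025.

\bibitem{CGH} G. Chen, H. Guo and Y. Hu, Global smooth solutions and singularity formation for the relativistic Euler equations with radial symmetry, published online by Cambridge University Press, October 2025.

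\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, Singularity formation for the compressible Euler equations, \emph{SIAM J. Math. Anal.}, {\bf 49} (2017), 2591--2614.

\bibitem{GQC} G.-Q. Chen, Remarks on spherically symmetric solutions of the compressible Euler equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 127} (1997), 243--259.

\bibitem{E} F. El-Katri, Long-time nonlinear stability of large-amplitude radial rarefactive flows for the multidimensional compressible Euler equations, arXiv:2610.04901, 2026.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Grassin} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \emph{Indiana Univ. Math. J.}, {\bf 47} (1998), 1397--1432.

\bibitem{Keller} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.}, {\bf 10} (1957), 503--510.

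\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.}, {\bf 5} (1964), 611--613.

\bibitem{LiYu} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University, Durham, 1985.

\bibitem{Osserman} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.}, {\bf 7} (1957), 1641--1647.

\bibitem{Sideris} T. C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, \emph{Arch. Ration. Mech. Anal.}, {\bf 225} (2017), 141--176.

\end{thebibliography}

\end{document}
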